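\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Lg}{\mathcal L}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A proof of normal coupled transport in the\\ linear-stochastic Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I consider a chain of $N$ linear Schr\"odinger oscillators between two Langevin reservoirs, with random phase reflections that conserve norm and energy. Its diffusive behaviour has so far been known from simulations. I prove that the linear-response conductance matrix is bounded above and below by multiples of $1/N$, at every positive temperature, chemical potential $\mu<-2$ and noise rate $\gamma_c>0$. The norm conductivity is of order $1/\gamma_c$ for both weak and strong noise. The Seebeck coefficient is exactly proportional to $1/T$. The figure of merit does not depend on $T$ and grows like $\mu^2$.
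\end{abstract}

\section{Introduction}

A medium with two conserved quantities can use the flow of one to drive the other. This is the principle of thermoelectric and thermodiffusive conversion, whose efficiency near equilibrium is fixed by the Onsager matrix~\cite{BCSW}. A basic task for statistical mechanics is to show, from a microscopic dynamics, that this matrix neither diverges nor degenerates when the sample becomes long.

Oscillator chains are the usual testing ground. Simulations of the Discrete Nonlinear Schr\"odinger (DNLS) equation indicate normal coupled transport of norm and energy~\cite{ILP}. Its linear limit, the Discrete Schr\"odinger (DS) equation, is ballistic like the harmonic crystal~\cite{RLL}. A well-tried compromise is to keep the linear equation and add a noise that respects the conservation laws~\cite{BBO}.

Iubini~\cite{I19} proposed such a noise for the DS chain. Each move changes one phase and conserves both norm and energy. He found numerically that currents scale as $1/N$ and that the Seebeck coefficient is finite and positive, and he left an analytical treatment as an open problem. The simulations were later extended to negative temperatures~\cite{BI}.

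The analytical results closest to this problem concern other dynamics. Letizia~\cite{Let} obtained Fourier's law for the DS chain with a phase diffusion that conserves only the norm. Iubini, Politi and Politi~\cite{IPP} derived scaling relations and some exact Onsager coefficients for a purely stochastic model with two conservation laws. Bernardin and Olla~\cite{BO} proved that the Green--Kubo matrix is finite for anharmonic chains with velocity flips, using the fact that the currents are eigenfunctions of the noise. The moves of~\cite{I19} offer no such help. They are nonlinear, so the moment equations do not close. They are discrete, so they do not smooth. They also leave every plane wave unchanged in the bulk, although such a wave carries a current.

In this paper I prove the $1/N$ law for this model in the linear-response regime, with upper and lower bounds for the whole conductance matrix. The main step is a spectral gap for three neighbouring moves, valid when the amplitudes form a suitable pattern. Such patterns occur with positive density, and an exact identity carries the current to them. Section~2 defines the dynamics and the transport coefficients. Section~3 states and proves the results on steady states. Section~4 discusses them and lists what remains open.

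\section{Model and observables}

The DS equation with free ends is
\begin{equation}\label{ds}
i\dot z_n=-z_{n+1}-z_{n-1},\qquad 1\le n\le N,\qquad z_0=z_{N+1}=0 .
\end{equation}
Bond $n$ joins sites $n$ and $n+1$. Set
\[
a_n=|z_n|^2,\qquad h_n+ij_n=2\bar z_nz_{n+1}=b_ne^{i\theta_n},\qquad j^h_n=2\im(\bar z_{n-1}z_{n+1}),
\]
where $b_n\ge0$ and $\theta_n$ is the bond angle. The norm $A=\sum a_n$ and the energy $H=\sum h_n$ are conserved. If $\X$ denotes the derivative along~\eqref{ds}, direct computation gives
\begin{equation}\label{cont}
\X a_n=j_{n-1}-j_n,\qquad \X h_n=j^h_n-j^h_{n+1},\qquad 2a_nj^h_n=h_{n-1}j_n+j_{n-1}h_n .
\end{equation}
For $T>0$ and $\mu<-2$, the Gibbs measure $\nu$ is the Gaussian with density $\varrho\propto e^{-(H-\mu A)/T}$. I write $\langle f,g\rangle$ and $\|f\|$ for the scalar product and norm of $L^2(\nu)$, and $\|f\|_p$ for the norm of $L^p(\nu)$.

\subsection{Conservative noise}

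The move of~\cite{I19} replaces the phase of $z_n$ by the other phase with the same energy. It is the reflection
\begin{equation}\label{move}
R_n:\quad z_n\mapsto \bar z_n\,w_n/\bar w_n,\qquad w_n=z_{n-1}+z_{n+1},
\end{equation}
taken as the identity when $w_n=0$. In Monte Carlo work it is known as over-relaxation~\cite{Cr}. The map $R_n$ is an involution that preserves Lebesgue measure, all amplitudes, and all angles except $\theta_{n-1}$ and $\theta_n$. It also preserves $h_{n-1}+h_n=2\re(\bar z_nw_n)$, and it reverses $j_n-j_{n-1}=2\im(\bar z_nw_n)$. With $\delta_nF=F\circ R_n-F$, invariance of $\nu$ gives
\begin{equation}\label{odd}
|\langle f,F\rangle|\le\tfrac12\|f\|\,\|\delta_nF\|\qquad\text{whenever } f\circ R_n=-f .
\end{equation}

In~\cite{I19} the moves are applied to the whole chain at Poisson times, in an order that is not specified. I give each site an independent Poisson clock of rate $\gamma_c>0$. A version with whole-chain updates is treated at the end of section~3.

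\subsection{The nonequilibrium setup}

The reservoirs are those of~\cite{I19}. At the right end,
\[
i\dot z_N=-(1+i\gamma)z_{N-1}+i\gamma\mu_Rz_N+\sqrt{\gamma T_R}\,\xi(t),
\]
where $\gamma>0$ and the real and imaginary parts of $\xi$ are independent standard white noises. The left end obeys the mirror equation with $T_L,\mu_L$. The generator is
\begin{equation}\label{gen}
\Lg=\X+\gamma_c\sum_{n=1}^N\delta_n+\B_L+\B_R,\qquad
\B_R=\frac\gamma2\Big[T_R\nabla_N^2-\nabla_N(H-\mu_RA)\cdot\nabla_N\Big],
\end{equation}
where $\nabla_n$ is the gradient in $z_n\in\mathbb R^2$ and $\B_L$ is defined likewise at site 1.

Fix $(T_R,\mu_R)=(T,\mu)$ and describe the left reservoir by the force $v=(v_a,v_h)$,
\[
(\mu_L/T_L,\,-1/T_L)=(\mu/T,\,-1/T)+v .
\]
The moves transfer energy between adjacent bonds, so $j^h_n$ is only part of the energy current. I therefore measure the currents at a reservoir. If $\nu_v$ is the steady state, they are
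\[
J_a=-\nu_v(\B_RA),\qquad J_h=-\nu_v(\B_RH).
\]
The conductance matrix $\mathbb G$, with entries $G_{aa},G_{ah},G_{ha},G_{hh}$, is defined by $(J_a,J_h)=\mathbb Gv+o(|v|)$. Passing to the heat current $J_h-\mu J_a$ and to gradients per lattice site gives the usual Onsager matrix $\mathbb L$:
\begin{equation}\label{ons}
L_{aa}=NG_{aa},\quad L_{aq}=N(G_{ah}-\mu G_{aa}),\quad L_{qq}=N(G_{hh}-2\mu G_{ah}+\mu^2G_{aa}).
\end{equation}
The Seebeck coefficient and the figure of merit are
\[
S=\frac{L_{aq}}{T L_{aa}},\qquad ZT=\frac{L_{aq}^2}{\det\mathbb L}.
\]

\section{Steady states}

Fix $\mu_0<-2$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $\mu_0$ and may change from line to line. Put
\[
\vartheta=T/|\mu|,\qquad \Gamma=\gamma|\mu|,\qquad \mathcal R=\gamma_cN+\Gamma+\Gamma^{-1}.
\]

\begin{theorem}\label{main}
Let $N\ge5$, $\mu\le\mu_0$ and $T,\gamma,\gamma_c>0$. For small $v$ there is a unique steady state. The matrix $\mathbb G$ exists and is symmetric, and $\mathbb G/T^2$ does not depend on $T$. Moreover, for all $v\in\mathbb R^2$,
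\begin{equation}\label{bounds}
v\cdot\mathbb Gv\ge\frac{c\,\vartheta^2}{\mathcal R}\,|v|^2,\qquad
G_{aa}\le\frac{C\vartheta^2}{\mathcal R},\qquad
G_{hh}\le\frac{C\vartheta^2(1+\gamma_c)^2}{\gamma_cN}.
\end{equation}
\end{theorem}

Thus the norm resistance is, up to constants, a bulk term $\gamma_cN$ in series with a contact term $\Gamma+\Gamma^{-1}$. This holds throughout the crossover from ballistic to diffusive transport.

\begin{corollary}\label{cor}
For every $N\ge5$, the quantities $TS$ and $ZT$ do not depend on $T$. For all $N\ge\max\{5,(\Gamma+\Gamma^{-1})/\gamma_c\}$, the eigenvalues of $\mathbb L$ are bounded above and away from zero uniformly in $N$, and
\[
\frac{c\,\vartheta^2}{\gamma_c}\le L_{aa}\le\frac{C\vartheta^2}{\gamma_c},\qquad
\big|TS-|\mu|\big|\le C(1+\gamma_c),\qquad
\frac{c\,(TS)^2}{(1+\gamma_c)^2}\le ZT\le C\,(TS)^2 .
\]
In particular $S>0$ when $|\mu|>C(1+\gamma_c)$, and $ZT$ is of order $\mu^2$ as $\mu\to-\infty$ at fixed $\gamma_c$.
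\end{corollary}

\begin{proof}
By~\eqref{ons}, $\det\mathbb L=N^2\det\mathbb G$, and
\[
TS=|\mu|+\frac{G_{ah}}{G_{aa}},\qquad ZT=\frac{(TS)^2\,G_{aa}}{G_{hh}-G_{ah}^2/G_{aa}} .
\]
The last denominator lies between the least eigenvalue of $\mathbb G$ and $G_{hh}$. Also $G_{ah}^2\le G_{aa}G_{hh}$. Now use~\eqref{bounds} with $\gamma_cN\le\mathcal R\le2\gamma_cN$.
\end{proof}

\subsection{Linear response}

Write $Q_v=v_aA+v_hH$, and let $P^v_t$ be the semigroup with force $v$. From now on $\Lg$, $\B_L$ and $P_t$ refer to $v=0$. The next formula is a Green--Kubo relation for open systems, of the type derived in~\cite{KDN}.

\begin{lemma}\label{lr}
For small $v$ the steady state exists and is unique. The matrix $\mathbb G$ exists, is symmetric, is proportional to $T^2$, and satisfies
\begin{equation}\label{gk}
v'\cdot\mathbb Gv=\int_0^\infty\langle\B_LQ_v,\,P_t\B_RQ_{v'}\rangle\,dt .
\end{equation}
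\end{lemma}

\begin{proof}
In this proof the constants may depend on all parameters except $v$.

\emph{Steady state.} The quadratic form $\mathcal V=H-\mu A$ is positive definite and is conserved by the moves. Between moves the process is a linear diffusion. For $v=0$, its drift decreases $\mathcal V$ at the rate $\frac\gamma2(|\nabla_1\mathcal V|^2+|\nabla_N\mathcal V|^2)$. If this rate vanishes on a time interval, then $(\nabla_n\mathcal V)_n$ solves~\eqref{ds} there with zero first component, so it vanishes identically. Hence the drift contracts $\mathcal V$ by a factor less than one in unit time, and this persists for small $v$.

Whatever the times of the moves, the mean of $\mathcal V$ after unit time is at most $e^{C|v|}\mathcal V+C$. With probability $e^{-\gamma_cN}$ there is no move. Therefore $P^v_1\mathcal V\le(1-c)\mathcal V+C$ for small $v$.

The drift matrix is tridiagonal with nonzero subdiagonal entries, and the noise spans both directions at site 1. By Kalman's criterion, the transition law without moves is a nondegenerate Gaussian. This gives a minorization on each level set $\{\mathcal V\le\text{const}\}$, uniformly in small $v$. Harris' theorem~\cite{HM} states that such a drift inequality and minorization imply a unique invariant law $\nu_v$, with
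\begin{equation}\label{harris}
|P^v_tf(z)-\nu_v(f)|\le Ce^{-ct}(1+|z|^2)\qquad\text{for } |f|\le1+|z|^2 .
\end{equation}
The constants depend only on the two hypotheses, so they are uniform in $v$.

\emph{Response.} The left reservoir is reversible for the density $e^{Q_v}\varrho$, and the rest of the generator leaves $\varrho$ invariant. The forward operator therefore maps $\varrho$ to
\[
-\tfrac12\gamma T_L\,\nabla_1\cdot(\varrho\nabla_1Q_v)=-(T_L/T)\,\varrho\,\B_LQ_v .
\]
Integrating the forward equation in time and using~\eqref{harris} gives the exact identity
\[
v'\cdot(J_a,J_h)=\frac{T_L}{T}\int_0^\infty\langle\B_LQ_v,\,P^v_t\B_RQ_{v'}\rangle\,dt .
\]
Since $\B_LQ_v$ is linear in $v$ and has zero mean, the integrand is $O(|v|e^{-ct})$.

Now drive the processes for different $v$ by the same clocks and noises. At each move $w_n\neq0$ almost surely, and $R_n$ is continuous at such points. So the states at time $t$ converge almost surely as $v\to0$, with bounded fourth moments. Dominated convergence gives~\eqref{gk}.

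\emph{Symmetry and scaling.} Since $\Lg Q_{v'}=\B_LQ_{v'}+\B_RQ_{v'}$, the right side of~\eqref{gk} equals
\[
-\langle\B_LQ_v,Q_{v'}\rangle-\int_0^\infty\langle\B_LQ_v,P_t\B_LQ_{v'}\rangle\,dt .
\]
Complex conjugation of $z$ turns $P_t$ into its adjoint and leaves $\B_LQ_v$ unchanged. Hence this expression is symmetric in $v,v'$.

Finally, the drift and the moves commute with $z\mapsto\sqrt s\,z$. Multiplying both temperatures by $s$ thus multiplies the currents by $s$ and divides $v$ by $s$.
\end{proof}

By the scaling I may set $T=|\mu|$, that is $\vartheta=1$. Then $\varrho\propto e^{-\bar z\cdot Mz}$ with $M=1+\hat H/|\mu|$, where $(\hat Hz)_n=z_{n-1}+z_{n+1}$. The covariance of $\nu$ satisfies
\begin{equation}\label{cov}
\tfrac12\le M^{-1}\le c_0:=(1-2/|\mu_0|)^{-1}.
\end{equation}
Introduce the Dirichlet forms
\[
\D(f,g)=\frac12\sum_n\langle\delta_nf,\delta_ng\rangle,\quad
\E_L(f,g)=\frac\Gamma2\langle\nabla_1f,\nabla_1g\rangle,\quad
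\E_R(f,g)=\frac\Gamma2\langle\nabla_Nf,\nabla_Ng\rangle,
\]
and write $\D(f)=\D(f,f)$, and similarly for the others. For a fixed $v$ put
\[
Q=Q_v,\qquad G=v\cdot\mathbb Gv,\qquad u=-\int_0^\infty P_t\B_RQ\,dt .
\]
Call $f$ admissible if it is locally Lipschitz and its gradient grows at most polynomially. The following identities play the role of the Dirichlet and Thomson principles for non-reversible processes~\cite{LMS}.

\begin{lemma}\label{ident}
One has
\begin{equation}\label{energy}
G=\E_L(Q,u)=-\E_R(Q,u-Q)=\gamma_c\D(u)+\E_L(u)+\E_R(u-Q),
\end{equation}
and, for every admissible $f$,
\begin{equation}\label{weak}
\langle\X f,u\rangle+\gamma_c\D(f,u)+\E_L(f,u)+\E_R(f,u-Q)=0 .
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{harris}, $u$ lies in the $L^2(\nu)$ domain of $\Lg$, and $\Lg u=\B_RQ$. Polynomials form a core for the linear diffusion. They are also a core for $\Lg$, because the moves add a bounded operator. For a polynomial $g$, integration by parts gives
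\[
-\langle f,\Lg g\rangle=\langle\X f,g\rangle+\gamma_c\D(f,g)+\E_L(f,g)+\E_R(f,g).
\]
For $f=g$ the first term vanishes, so the graph norm controls $\nabla_1g$ and $\nabla_Ng$. We may thus let $g\to u$. This gives~\eqref{weak}, and also
\[
\gamma_c\D(u)+\E_L(u)+\E_R(u,u-Q)=0 .
\]
The first equality in~\eqref{energy} is~\eqref{gk}. The second is~\eqref{weak} with $f=Q$. The third follows from the second and the last display.
\end{proof}

\subsection{Lower bound}

Equation~\eqref{ds} gives $\X\sum_nj_n=2(a_1-a_N)$. The vectors $x=Mz$ and $y=(v_a+v_h\hat H)z$ solve~\eqref{ds} whenever $z$ does. By polarization, the function
\[
f=\sum_n\im(\bar x_ny_{n+1}+\bar y_nx_{n+1})
\]
satisfies $\X f=2\re(\bar x_1y_1-\bar x_Ny_N)$. On the other hand, \eqref{gen} gives $\B_LQ=2\Gamma[v_a-\re(\bar x_1y_1)]$, and likewise at site $N$. Hence $\Gamma\X f=\B_RQ-\B_LQ$, and by~\eqref{energy}
\[
\Gamma\langle\X f,u\rangle=2G-\E_R(Q).
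\]

By~\eqref{cov}, $\E_R(Q)=2\Gamma\,\nu(|v_az_N+v_hz_{N-1}|^2)\ge\Gamma|v|^2$. Since $f$ is a quadratic form of finite range with coefficients $O(|v|)$,
\[
\gamma_c\D(f)+\E_L(f)+\E_R(f)\le C|v|^2(\gamma_cN+\Gamma).
\]
The Cauchy--Schwarz inequality in~\eqref{weak}, together with~\eqref{energy}, now yields
\[
|v|^2\le\frac{2G}{\Gamma}+C|v|\sqrt{G\,(\gamma_cN+\Gamma)} .
\]
One of the two terms on the right is at least $|v|^2/2$. In either case $G\ge c|v|^2/\mathcal R$, which is the first bound in~\eqref{bounds}.

\subsection{A spectral gap for three moves}

Take five consecutive sites and label them $1,\dots,5$. Freeze their amplitudes and the phases of sites 1 and 5. Put $r_i=b_{i+1}/b_i=|z_{i+2}/z_i|$ for $i=1,2,3$. By~\eqref{move}, $R_{i+1}$ preserves $\theta_i+\theta_{i+1}$ and sends
\begin{equation}\label{angle}
\theta_i\mapsto-\theta_i+2\arg\big(1+r_ie^{i(\theta_i+\theta_{i+1})}\big).
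\end{equation}
The moves $R_2,R_3,R_4$ conserve $\Theta=\theta_1+\dots+\theta_4$ (mod $2\pi$) and
\begin{equation}\label{surf}
\epsilon=\frac{h_1+\dots+h_4}{b_1}=\cos\theta_1+r_1Y,\qquad Y=\cos\theta_2+r_2\cos\theta_3+r_2r_3\cos\theta_4 .
\end{equation}
Let $\Sigma$ be the surface with given $\Theta$ and $\epsilon$. Let $m$ be its microcanonical measure, that is, Lebesgue measure on the three free phases conditioned on $\epsilon$. The three moves preserve $m$.

\begin{proposition}\label{gap}
There are numerical constants $\eta\in(0,1/5]$ and $C$ with the following property. If
\begin{equation}\label{good}
\eta/2\le r_1,r_2,r_3\le\eta,\qquad|\epsilon-\cos1|\le2\eta,
\end{equation}
then for every $\Theta$ and every $F\in L^2(m)$,
\[
\operatorname{Var}_mF\le C\sum_{n=2}^4\|\delta_nF\|_{L^2(m)}^2 .
\]
\end{proposition}

The proof uses two twist maps with transverse invariant curves. Cantat and Dujardin~\cite{CD} used this mechanism to classify invariant measures on algebraic surfaces. Spectral gaps for random volume-preserving maps have been derived from an expansion hypothesis by DeWitt and Dolgopyat~\cite{DD}. The argument below is direct and needs neither result.

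\begin{proof}
In this proof $\|\cdot\|$ is the norm of $L^2(m)$, and $d(F)=\sum_{n=2}^4\|\delta_nF\|$. For any product $w$ of $k$ moves, $\|F\circ w-F\|\le k\,d(F)$.

For $(r,\epsilon)$ near $(0,\cos1)$, equation~\eqref{surf} has exactly two solutions $\theta_1$ for each $(\theta_2,\theta_3)$. They are close to $s=\pm1$. So $\Sigma$ consists of two tori, with coordinates $(s,\theta_2,\theta_3)$. In these coordinates the moves, the function $Y$ and the density of $m$ depend smoothly on $(r,\epsilon,\Theta)$, including at $r=0$. In the limit $r=0$, $\epsilon=\cos1$, the density is constant, $Y=\cos\theta_2$, and the images of $(s,\theta_2,\theta_3)$ are
\[
R_2:\ (-s,\theta_2+2s,\theta_3),\qquad R_3:\ (s,-\theta_2,\theta_3+2\theta_2),\qquad R_4:\ (s,\theta_2,-\theta_3).
\]
In this limit $g=(R_4R_3)^2$ is the map $(s,\theta_2,\theta_3+4\theta_2)$, while $(R_3R_2)^2$ preserves $s$ and adds $4s$ to $\theta_2$.

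Let $K$ be the open disc of radius $1/10$ around $(\theta_2,\theta_3)=(1,1)$ in the torus $s=+1$. Each of Steps 1--3 holds for all sufficiently small $\eta$. Once $\eta$ is fixed, all constants are uniform, because the set of parameters~\eqref{good} is compact.

\emph{Step 1: finitely many images of $K$ cover $\Sigma$.} Consider first the limit maps. Starting from any point, use $R_2$ if necessary to make $s=+1$. A power of $(R_3R_2)^2$ then brings $\theta_2$ arbitrarily close to 1, at a value that is an irrational multiple of $\pi$. A power of $g$ then brings the point into $K$.

By compactness, finitely many products $w$ satisfy $\bigcup_ww^{-1}K=\Sigma$. The same products work for nearby parameters. Summing over them gives
\begin{equation}\label{cover}
\|F\|\le C\|F\|_{L^2(K)}+C\,d(F).
\end{equation}

\emph{Step 2: an estimate along the invariant curves of $g$.} Fix $y_0$ with $|\cos3.1|<y_0<1$, and let $\Omega=\{0<\theta_2<\pi,\ |Y|<y_0\}$. For small $\eta$, the set $\Omega$ consists of two annuli and contains $\bar K$ and $R_2\bar K$. The map $g$ preserves $Y$, and it maps each level circle of $Y$ in $\Omega$ to itself, preserving orientation.

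Parametrize each circle by $t\in\mathbb R/\mathbb Z$, the conditional $m$-measure counted from $\theta_3=0$. Since $g$ preserves $m$, it acts as $t\mapsto t+\tau(Y)$. The function $\tau$ is $C^1$-close to its limit $(2/\pi)\arccos Y$, so $\tau'\ne0$. Thus $(t,\tau)$ are coordinates on each annulus, in which
\[
g(t,\tau)=(t+\tau,\tau).
\]
The measure $dt\,d\tau$ is invariant under $g$ and comparable to $m$.

Let $\varphi\in H^1_0(\Omega)$ and let $\ell\ge1$ be an integer. I claim that
\begin{equation}\label{twist}
\Big|\int F\,d\varphi\wedge d\tau\Big|\le C\|\varphi\|_{H^1}\big(\ell^{-1/2}\|F\|+\ell\,d(F)\big).
\end{equation}
It suffices to treat one annulus. Up to sign, the integral is $\int F\,\partial_t\varphi\,dt\,d\tau$. Replacing $\partial_t\varphi$ by
\[
\Phi=\frac1\ell\sum_{p=0}^{\ell-1}(\partial_t\varphi)\circ g^p
\]
changes it by at most $C\ell\,d(F)\|\varphi\|_{H^1}$.

To bound $\Phi$, write $\varphi=\sum_k\varphi_k(\tau)e^{2\pi ikt}$, with each $\varphi_k$ extended by zero to $\mathbb R$. The Fourier coefficients of $\Phi$ are $2\pi ik\,\varphi_k(\tau)D_\ell(k\tau)$, where $D_\ell(x)=\ell^{-1}\sum_{p<\ell}e^{2\pi ipx}$. For $k\ne0$ and any interval $\Delta$ of length $1/|k|$,
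\[
\int_\Delta|D_\ell(k\tau)|^2d\tau=\frac1{\ell|k|},\qquad
\sup_\Delta|\varphi_k|^2\le2|k|\int_\Delta|\varphi_k|^2+\frac1{|k|}\int_\Delta|\varphi_k'|^2 .
\]
Summing over a partition of $\mathbb R$ into such intervals gives
\[
k^2\int|\varphi_k(\tau)D_\ell(k\tau)|^2d\tau\le\frac1\ell\int\big(2k^2|\varphi_k|^2+|\varphi_k'|^2\big)d\tau .
\]
Summing over $k$ gives $\|\Phi\|\le C\ell^{-1/2}\|\varphi\|_{H^1}$, which proves~\eqref{twist}.

Now let $\varphi\in H^1_0(K)$, and apply~\eqref{twist} to $F\circ R_2$ and $\varphi\circ R_2$. Since $d(F\circ R_2)\le C\,d(F)$, we find that~\eqref{twist} also holds with $\tau$ replaced by $\tilde\tau=\tau\circ R_2$.

\emph{Step 3: transversality.} Put $\tilde\theta_1=\theta_1\circ R_2$ and $\sigma=\theta_1+\theta_2$. On $\Sigma$, equation~\eqref{surf} gives
\[
r_1\,dY=\sin\theta_1\,d\theta_1,\qquad r_1\,d(Y\circ R_2)=\sin\tilde\theta_1\,d\tilde\theta_1,\qquad
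\sum_{i=1}^3(j_i-j_4)\,d\theta_i=0 .
\]
From the last relation and~\eqref{angle},
\[
d\theta_1\wedge d\tilde\theta_1=\frac{2r_1(\cos\sigma+r_1)}{|1+r_1e^{i\sigma}|^2}\;\frac{j_3-j_4}{j_1-j_4}\;d\theta_2\wedge d\theta_3 .
\]
On $\bar K$, for small $\eta$, the angles $\theta_1$ and $\tilde\theta_1$ are close to $1$ and $-1$, and $\cos\sigma+r_1<0$. Also $j_3-j_4=b_3(\sin\theta_3-r_3\sin\theta_4)>0$. As $r_1>0$, it follows that $d\tau\wedge d\tilde\tau$ does not vanish on $\bar K$.

\emph{Step 4: conclusion.} Subtract a constant so that $F$ has zero Lebesgue mean on $K$. By Bogovskii's theorem~\cite{Bog}, a mean-zero $L^2$ function on a disc is the divergence of an $H^1_0$ vector field, whose norm is bounded by a constant times that of the function. So on $K$ we have $F\,d\theta_2\wedge d\theta_3=d\omega$, for a one-form $\omega$ with coefficients in $H^1_0(K)$.

By Step 3, $\omega=\varphi\,d\tau+\tilde\varphi\,d\tilde\tau$ with $\|\varphi\|_{H^1}+\|\tilde\varphi\|_{H^1}\le C\|F\|_{L^2(K)}$. Integrate $F\,d\omega$ over $K$ and use Step 2. This gives
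\[
\|F\|_{L^2(K)}\le C\big(\ell^{-1/2}\|F\|+\ell\,d(F)\big).
\]
Insert this in~\eqref{cover} and choose $\ell$ large enough to absorb the term containing $\|F\|$. The result is $\|F\|\le C\,d(F)$.
\end{proof}

\subsection{Relaxation of the currents}

The next step is to bound correlations with the currents in terms of the moves alone. As in kinetically constrained models~\cite{CMRT}, relaxation is supplied by rare favourable regions.

Call a \emph{cell} a block $\{5i-4,\dots,5i\}$ contained in the chain. For a cell $I$, with its sites relabelled as above, define
\begin{equation}\label{chi}
\chi^+_I=\frac{|j_1-j_2|}{2b_1}\;\mathbf 1\Big\{\Big|\frac{h_1+h_2}{b_1}-\cos1\Big|\le\eta\Big\}\prod_{i=1}^3\mathbf 1\{\eta/2\le r_i\le\eta\}.
\end{equation}
This function takes values in $[0,1]$. It depends only on the amplitudes and the first two angles of the cell. Let $\chi^-_I$ be its mirror image, which depends on the amplitudes and the last two angles. Lemmas~\ref{absorb} and~\ref{carry} below have mirror versions, in which left and right, and $\chi^+$ and $\chi^-$, are exchanged.

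\begin{lemma}\label{absorb}
Let $W$ be a function of the amplitudes and bond angles of the chain. Suppose that it does not depend on the first two angles of $I$, and that it is odd in the last angle of $I$. Then for all $F\in L^2(\nu)$,
\[
|\langle\chi_I^+W,F\rangle|\le C\|\chi^+_IW\|\sum_{n\in I}\|\delta_nF\| .
\]
\end{lemma}

\begin{proof}
Condition on all amplitudes, on all phases except the three interior ones of $I$, and on $E=h_1+\dots+h_4$. The conditional law is $m$. Wherever $\chi^+_I\ne0$, the parameters satisfy~\eqref{good}, because $|h_3+h_4|\le\eta b_1$. By Proposition~\ref{gap} and the Cauchy--Schwarz inequality, it suffices to show that $\chi_I^+W$ has zero conditional mean.

Use $(\theta_1,\theta_3,\theta_4)$ as coordinates for the three phases. At fixed $\theta_3,\theta_4$, the quantity $e=h_1+h_2$ is a sinusoid in $\theta_1$. Its derivative is $j_2-j_1$, and its amplitude is at least $b_1(1-\eta)$. It therefore covers the window in~\eqref{chi} exactly twice. For any bounded function $\Psi$, and amplitudes allowed by~\eqref{chi},
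\[
\int\Psi(E)\,\chi^+_I\,d\theta_1=\frac1{b_1}\int_{|e/b_1-\cos1|\le\eta}\Psi(e+h_3+h_4)\,de .
\]
The right side is even in $\theta_4$. The function $W$ is odd in $\theta_4$ and does not depend on $\theta_1,\theta_2$. Hence $\Psi(E)\chi_I^+W$ integrates to zero.
\end{proof}

\begin{lemma}\label{weights}
Let $V$ be a product of factors $1-\chi^\pm_I$ over $k$ distinct cells, with any choice of signs. Then $\nu(V)\le Ce^{-ck}$.
\end{lemma}

\begin{proof}
By~\eqref{cov} we can write $z=z'+z''$ with independent complex Gaussian vectors, where $z'$ has covariance $\frac12$ times the identity and $z''$ has covariance at most $c_0$. Let $Z$ be the sum of $|z''_n|^2$ over the $k$ cells. The mean of $e^{Z/2c_0}$ is at most $2^{5k}$. So for a large constant $B$, the event $Z>Bk$ has probability at most $e^{-k}$.

Outside this event, at least half of the cells contribute no more than $2B$ to $Z$. The functions $\chi^\pm_I$ are bounded below on some ball in $\mathbb C^5$. For each such cell, the mean of $\chi_I^\pm$ given $z''$ is therefore at least a constant $c>0$. Given $z''$, the cells are independent. Thus $\nu(V)\le e^{-k}+(1-c)^{k/2}$.
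\end{proof}

Since $0\le V\le1$, the norm $\|V\|_p$ decays exponentially in $k$ for every fixed $p<\infty$. Write
\[
\Lambda_n(F)=\sum_{x=1}^Ne^{-c|x-n|}\,\|\delta_xF\| ,
\]
where the rate $c$ may again decrease from line to line.

\begin{lemma}\label{carry}
Let $1\le n\le N-1$, and let $U$ be a function of the amplitudes and of the angles $\theta_i$ with $i<n$. Let $\mathcal I$ be a set of cells contained in $\{n,\dots,N\}$, and put $V=\prod_{I\in\mathcal I}(1-\chi_I^-)$. Then
\[
|\langle UVj_n,F\rangle|\le C\,\|U\|_{9/4}\,e^{-c|\mathcal I|}\,\Lambda_n(F).
\]
\end{lemma}

\begin{proof}
I transform the expression $UWj_x$ step by step, starting from $W=V$ and $x=n$. At each $x$, perform the following operations in order.
\begin{enumerate}
\item If $x$ is the first bond of a cell $I\in\mathcal I$, delete the factor $1-\chi_I^-$ from $W$. The change is controlled by the mirror version of Lemma~\ref{absorb}.
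\item If $x$ is the last bond of a cell $I\subset\{n,\dots,N\}$, insert the factor $1-\chi^+_I$ into $W$. The change is controlled by Lemma~\ref{absorb}.
\item Replace $j_x$ by $j_{x+1}$. At this point $UW$ depends on neither $\theta_x$ nor $\theta_{x+1}$. The change $UW(j_{x+1}-j_x)$ is thus odd under $R_{x+1}$ and is controlled by~\eqref{odd}.
\end{enumerate}
The procedure ends at $j_N=0$, so $UVj_n$ is minus the sum of the changes.

The scalar product of $F$ with a change made at $x$ is at most
\[
C\,\|UW'(b_x+b_{x+1})\|\sum_{|y-x|\le4}\|\delta_yF\| .
\]
Here $W'$ contains one factor for each cell that belongs to $\mathcal I$ or lies between $n$ and $x$, with at most one exception. It therefore has at least $\max\{|\mathcal I|,(x-n)/5\}-3$ factors. H\"older's inequality with exponents $9/4,36,36$ and Lemma~\ref{weights} bound the norm by $C\|U\|_{9/4}e^{-c|\mathcal I|-c(x-n)}$. Now sum over $x$.
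\end{proof}

\begin{proposition}\label{relax}
Let $n$ and $l$ be bonds, and let $\psi$ be a function of the amplitudes. For all $F\in L^2(\nu)$,
\[
|\langle j_n,F\rangle|\le C\Lambda_n(F),\qquad
|\langle\psi\,h_l\,j_n,F\rangle|\le C\|\psi\|_{5/2}\,\Lambda_n(F).
\]
\end{proposition}

\begin{proof}
The first bound is Lemma~\ref{carry} with $U=1$ and $\mathcal I=\emptyset$. The second follows in the same way for $l<n$, with $U=\psi h_l$, and from the mirror version for $l>n$.

It remains to treat $q_n=h_nj_n$. Let $I_1,\dots,I_{k_*}$ be the cells contained in $\{n+1,\dots,N\}$, from left to right. Let $n_k$ be the last bond of $I_k$, and put $n_0=n$ and $n_{k_*+1}=N$. The gaps $n_{k+1}-n_k$ are bounded. Put $V_k=\prod_{i\le k}(1-\chi^+_{I_i})$. Since $q_N=0$, telescoping gives
\[
\psi q_n=\sum_{k=1}^{k_*}\psi V_{k-1}\chi^+_{I_k}q_{n_k}+\sum_{k=0}^{k_*}\ \sum_{n_k<x\le n_{k+1}}\psi V_k\,(q_{x-1}-q_x).
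\]
Lemma~\ref{absorb} applies to each term of the first sum, because $q_{n_k}$ is odd in $\theta_{n_k}$. In the second sum, write
\[
q_{x-1}-q_x=(h_{x-1}+h_x)(j_{x-1}-j_x)+h_{x-1}j_x-j_{x-1}h_x ,
\]
and multiply by $\psi V_k$. The three resulting terms are handled as follows.
\begin{itemize}
\item The first is odd under $R_x$, so~\eqref{odd} applies.
\item The second is covered by Lemma~\ref{carry} at bond $x$, with $U=\psi V_kh_{x-1}$ and $\mathcal I=\emptyset$.
\item The third is covered by the mirror version of Lemma~\ref{carry} at bond $x-1$, with $U=\psi h_x$ and $\mathcal I=\{I_1,\dots,I_k\}$.
\end{itemize}
By H\"older's inequality and Lemma~\ref{weights}, all terms with index $k$ together contribute at most $C\|\psi\|_{5/2}\,e^{-ck}\Lambda_{n_k}(F)$. Since $n_k-n\le C(k+1)$, summing over $k$ proves the claim.
\end{proof}

\subsection{Upper bounds}

Let $f$ be admissible, with $\nabla_1f=0$ and $\nabla_N(f-Q)=0$. Then~\eqref{energy} and~\eqref{weak} give
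\begin{equation}\label{test}
G=\langle\X f,u\rangle+\gamma_c\D(f,u).
\end{equation}
The Cauchy--Schwarz inequality and~\eqref{energy} also give
\begin{equation}\label{avg}
\frac1N\sum_n\Lambda_n(u)\le\frac CN\sum_x\|\delta_xu\|\le C\sqrt{\frac{\D(u)}N}\le C\sqrt{\frac G{\gamma_cN}} .
\end{equation}

\paragraph{Norm.} Let $Q=A$, so that $G=G_{aa}$. For $1\le n\le N-1$ take $f_n=\sum_{x>n}a_x$. This function is invariant under all moves, and $\X f_n=j_n$. By~\eqref{test} and Proposition~\ref{relax},
\[
G=\langle j_n,u\rangle\le C\Lambda_n(u).
\]
Averaging over $n$ and using~\eqref{avg} gives $G\le C/(\gamma_cN)$.

The reservoirs provide two further bounds. Gaussian integration by parts in $z_1$ gives $\langle j_1,u\rangle=-\nu\big((iz_2)\cdot\nabla_1u\big)$. Hence $G\le C\sqrt{\E_L(u)/\Gamma}\le C\sqrt{G/\Gamma}$, that is, $G\le C/\Gamma$. Also, \eqref{energy} gives $G\le\sqrt{\E_R(A)\,G}$, that is, $G\le C\Gamma$. The three bounds together give $G_{aa}\le C/\mathcal R$.

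\paragraph{Energy.} Let $Q=H$, so that $G=G_{hh}$. By~\eqref{cont}, $j^h_n$ has the form required by Proposition~\ref{relax}, but with $\psi=1/(2a_n)$, which is too singular. The remedy is to average over three sites with weights proportional to the local norms. For $3\le n\le N-2$ put
\[
s_n=a_{n-1}+a_n+a_{n+1},\qquad
f_n=\sum_{i=n-1}^{n+1}\frac{a_i}{s_n}\sum_{l\ge i}h_l
=\sum_{l\ge n}h_l+\frac{a_{n-1}}{s_n}h_{n-1}-\frac{a_{n+1}}{s_n}h_n .
\]
This function is admissible, and $\nabla_1f_n=\nabla_N(f_n-H)=0$. Moreover $\delta_xf_n=0$ unless $|x-n|\le1$, and $\|\delta_xf_n\|\le C$. By~\eqref{cont},
\[
\X f_n=\sum_{i=n-1}^{n+1}\frac{h_{i-1}j_i+j_{i-1}h_i}{2s_n}+h_{n-1}\,\X\Big(\frac{a_{n-1}}{s_n}\Big)-h_n\,\X\Big(\frac{a_{n+1}}{s_n}\Big).
\]
Expand the last two terms using $\X a_i=j_{i-1}-j_i$. This writes $\X f_n$ as a sum of a bounded number of terms $\psi h_lj_x$. In each of them $|x-n|\le2$, and $\psi$ is a function of the amplitudes with $|\psi|\le1/s_n$.

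The marginal of $\nu$ on three sites has a bounded density by~\eqref{cov}, and $|z|^{-5}$ is locally integrable on $\mathbb R^6$. Hence $\|1/s_n\|_{5/2}\le C$. Proposition~\ref{relax} and~\eqref{test} now give
\[
G\le C(1+\gamma_c)\,\Lambda_n(u).
\]
Averaging over the $N-4\ge N/5$ values of $n$ and using~\eqref{avg} gives $G_{hh}\le C(1+\gamma_c)^2/(\gamma_cN)$. This completes the proof of Theorem~\ref{main}.\hfill$\square$

\paragraph{Whole-chain updates.} Suppose instead that, at rate $\gamma_c$, every site receives an independent Poisson number of moves with mean one, in uniformly random order. The noise generator is then $\gamma_c(e^{\mathcal S}-1)$, where $\mathcal S=\sum_n\delta_n$. Theorem~\ref{main} remains true.

Indeed, Lemmas~\ref{lr} and~\ref{ident} hold with the new Dirichlet form $\tilde\D$. Since $\tilde\D\le\D$, the lower bound is unchanged. For the upper bounds, let $\bar f$ be the average of the $f_n$. The estimates above give
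\[
\D(\bar f)\le C/N,\qquad |\langle\X\bar f,F\rangle|^2\le C\D(F)/N .
\]
Also $\|\X\bar f\|^2\le C/N$. This is because, given the amplitudes, the angles are independent and symmetric, and each $\X f_n$ is local and odd under reversal of all angles. The inequality $(1-e^{-x})^{-1}\le1+x^{-1}$ and the spectral theorem for $-\mathcal S$ then give $|\langle\X\bar f,F\rangle|^2\le C\tilde\D(F)/N$. Insert this in~\eqref{test}.

\section{Conclusions}

I have proved that the DS chain with conservative phase reflections has normal coupled transport in linear response. Its Onsager matrix stays bounded and uniformly positive definite as the chain grows, at every positive temperature, every $\mu<-2$ and every noise rate. The proof rests on a spectral gap for three moves, which turns certain five-site configurations into sinks for the currents.

The analysis also sharpens the numerical picture of~\cite{I19}. The norm conductivity is of order $1/\gamma_c$ for all rates, and for $\gamma_c\le1$ the same is true of both eigenvalues of $\mathbb L$. At fixed $\mu$, the decrease of the Seebeck coefficient with temperature is exactly the law $S\propto1/T$. The figure of merit is exactly constant in $T$, so the moderate decrease seen in the simulations cannot be a property of the linear-response coefficients. These two facts use only the homogeneity of the dynamics, an idea also exploited in~\cite{IPP}, and they do not depend on the order of the moves. The efficiency is instead controlled by the chemical potential, with $ZT$ of order $\mu^2$ for large $|\mu|$.

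Several questions remain open. I have bounded $N\mathbb G$ on both sides but have not shown that it converges, and I have not treated finite imbalances or sweeps in a fixed order. Positivity of $S$ is proved only for large enough $|\mu|$. Finally, the bounds on $G_{hh}$ do not match as $\gamma_c\to\infty$. They therefore do not determine the strong-noise response to a thermal imbalance, for which~\cite{I19} reported a decay like $\gamma_c^{-0.8}$. Settling this point requires understanding how the moves conduct energy when the amplitudes are almost frozen.

\end{document}
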